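# A short proof of the reconstruction threshold for colourings of Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efthymiou proved that proper $k$-colourings of a Galton–Watson tree with a well-concentrated offspring law of mean $d$ have reconstruction threshold $k\sim d/\ln d$. He deduced this from quantitative bounds valid for general offspring laws. We give a short, self-contained proof of both the threshold and the quantitative bounds. Non-reconstruction follows from a single scalar recursion, which comes from the Cauchy–Schwarz inequality and holds for every degree and at every depth. Reconstruction follows from the classical freezing argument and a union bound.

## 1. The problem and the results

Fix an integer $k\ge2$. Given a rooted, locally finite tree $T$, give the root colour $i\in[k]$. Then give each child, independently, a uniform colour different from its parent's. Let $\mu^i=\mu^i_{T,h}$ be the law of the colours at depth $h$. If that level is empty, $\mu^i$ is the point mass on the empty configuration.

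Let $T$ be a Galton–Watson tree with offspring variable $N$ and mean $d=\mathbb EN<\infty$. Put
$$D_h=\mathbb E\,\|\mu^1_{T,h}-\mu^2_{T,h}\|_{\rm TV}.$$
By symmetry, any two distinct colours give the same value. By the Markov property, $D_h$ is non-increasing. There is *reconstruction* if $\lim_h D_h>0$, and *non-reconstruction* otherwise. We write $\mathbb E[X;A]$ for $\mathbb E[X\mathbf 1_A]$.

### Efthymiou's theorems

A family of offspring laws indexed by $d$ is *well concentrated* if, for a suitable absolute constant $c>0$, every $\gamma>0$ and all $d>d(\gamma)$,
$$\mathbb P(N\ge x)\le x^{-c}\quad\text{for all }x\ge(1+\gamma)d,\qquad \mathbb P\big(N\le(1-\gamma)d\big)\le d^{-c}.$$

**Theorem A** ([3, Theorem 1]). *Consider a well-concentrated family and fix $\alpha>0$. For all large $d$, there is non-reconstruction if $k\ge(1+\alpha)d/\ln d$, and reconstruction if $k\le(1-\alpha)d/\ln d$.*

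**Theorem B** ([3, Theorem 2], with fewer hypotheses). *Fix $\alpha>0$ and put $\delta=\min\{\alpha/2,1/10\}$. The following hold for all $\Delta\ge\Delta_0(\alpha)$, all offspring laws and all $h\ge0$.*

*(i) If $\mathbb E[N;N>\Delta]\le1$ and $k\ge(1+\alpha)\Delta/\ln\Delta$, then*
$$D_h\le 8k^2(2\Delta)^{-0.45\,\delta h}.$$

*(ii) Suppose that some $g\in[0,3/4)$ satisfies*
$$g\ \ge\ \mathbb P(N<\Delta)+\sum_{m\ge\Delta}\mathbb P(N=m)\,\mathbb P\big(\mathrm{Bin}(m,1-g)<\Delta-\Delta^\delta\big).\tag{1}$$
*If $k\le(1-\alpha)\Delta/\ln\Delta$, then $D_h\ge\frac14\big(1-\frac2{\ln k}\big)$.*

In [3], part (i) is stated for an integer $\Delta_+\ge d$ defined by three conditions. One of them implies $\mathbb E[N;N>\Delta_+]\le d^{-8}\le1$, and we do not need the other two. Part (ii) is stated there for the largest integer $\Delta_-\le d$ for which (1) can be satisfied. The assumption in [3] that $d$ is sufficiently large has to be read as applying to $\Delta_-$ too. The remark at the end of Section 4 shows that this reading is necessary.

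### Previous work

On the $d$-ary tree, reconstruction for $d\ge k(\ln k+\ln\ln k+1+o(1))$ follows from the freezing argument of Mossel and Peres [9] and Semerjian [10]. Sly and Zhang [13] lowered the constant $1$. Bhatnagar, Vera, Vigoda and Weitz [1] proved non-reconstruction for $d\le(1-o(1))k\ln k$. Sly [12] proved it for
$$d\le k\big(\ln k+\ln\ln k+1-\ln2-o(1)\big),\tag{2}$$
and sketched the extension to Poisson offspring. His proof treats the regimes of large and small information by separate arguments. Galanis and Zhang [6] recently built on it to obtain higher-moment decay on Poisson trees.

Efthymiou's proof [3] for general offspring laws first shows that, with high probability, every root-to-leaf path contains many "mixing" vertices. It then combines the unbiasing boundaries of [1] with a coupling argument.

The simplest earlier route that I know to the non-reconstruction half of Theorem A is due to Gu and Polyanskiy [7], following the information-theoretic approach of [4, 5]. They prove non-reconstruction on every tree whose branching number is less than
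$$\frac{\ln k}{\ln k-\ln(k-1)}.\tag{3}$$
This applies here because a supercritical Galton–Watson tree has branching number $d$ almost surely on survival [8].

Their induction on the tree is short, and the work lies in finding the entropy contraction coefficient of the colouring channel. They solve an extremal problem on the simplex by boundary analysis, Lagrange multipliers and a comparison of two-valued distributions, which leaves a one-variable optimisation. At $k=(1+\alpha)d/\ln d$, the resulting contraction factor per level is about $1/(1+\alpha)$. Theorem B(i) requires a negative power of $\Delta$ per level, so it does not follow from this.

### What is new

We deduce Theorems A and B from the following statement. Throughout,
$$K=(k-1)\ln k.$$

**Theorem 1.** *For every offspring law and every $h\ge0$:*

*(a) $D_h^2\le(k-1)(d/K)^h$.*

*(b) If $0<\varepsilon<1$, $k\ge k_0(\varepsilon)$ and $\mathbb E[N;N>(1-\varepsilon)K]\le1$, then $D_h\le k^{1-h/8}$.*

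*(c) Let $n>0$ and $0<r<1$ be real, and put $p=\mathbb P(N\ge n)$. If $npr\ge k\ln\frac{k}{1-r}$, then $D_h\ge pr$.*

The contribution is the proof of (a) and (b). Both follow from Lemma 2 below, whose proof takes a few lines. That lemma replaces the structural and coupling arguments of [3] and the extremal problem of [7], and it also gives the fast decay needed for Theorem B(i).

The range $d<K$ in (a) is not new, since (3) lies between $K$ and $K+\ln k$. Nor do we recover the lower-order terms in (2). Part (b) improves Theorem B(i), because its exponent does not shrink as one approaches the threshold. Part (c) is the freezing argument of [9, 10], averaged over the tree.

The quantity $\chi$ below is the usual second moment of the root magnetisation, as in [2, 12]. In the proof of Lemma 2, $2\ln\sum_y\rho(y)$ is Sibson's mutual information of order $2$, and the Cauchy–Schwarz step is its variational bound [11, 14]. No result from these papers is used in the proof.

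## 2. Non-reconstruction

For a fixed tree $T$ and depth $h$, let $\mu=\frac1k\sum_i\mu^i$ and define
$$\chi_h(T)=\sum_y\frac{(\mu^i(y)-\mu(y))^2}{\mu(y)}=\sum_y\frac{\mu^i(y)^2}{\mu(y)}-1 .$$
Here $y$ ranges over colourings of level $h$, and $0/0=0$. By symmetry, the value does not depend on $i$. Since $\mu^i\le k\mu$, we have $\chi_h(T)\le k-1$, with equality for $h=0$.

**Lemma 2.** *Let $v$ range over the children of the root of $T$, and let $T_v$ be the subtree rooted at $v$. Then*
$$\chi_{h+1}(T)\le(\sqrt k+1)(\sqrt A-1),\qquad\text{where}\quad A=\prod_v\Big(1+\frac{\chi_h(T_v)}{(k-1)^2}\Big).$$

*Proof.* Write $\mu^i,\mu$ for the laws associated with $(T,h+1)$, and $\mu_v^i,\mu_v$ for those associated with $(T_v,h)$. Given root colour $i$, the subtrees are coloured independently. So $\mu^i$ is the product over $v$ of the laws
$$\frac1{k-1}\sum_{j\ne i}\mu_v^j=\mu_v-\frac{\mu_v^i-\mu_v}{k-1}.$$
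Let $Q=\bigotimes_v\mu_v$. Each $\mu^i$ vanishes wherever $Q$ does. In each factor, expand the square; the cross term vanishes because $\mu_v^i-\mu_v$ has total mass zero. This gives
$$\sum_y\frac{\mu^i(y)^2}{Q(y)}=A\qquad\text{for every }i.$$

Put $\rho(y)=\big(\frac1k\sum_i\mu^i(y)^2\big)^{1/2}$. Since $Q$ is a probability measure, Cauchy–Schwarz gives
$$\sum_y\rho(y)\le\Big(\sum_y\frac{\rho(y)^2}{Q(y)}\Big)^{1/2}=\sqrt A .$$
The root mean square of $k$ non-negative numbers lies between their mean and $\sqrt k$ times their mean. Hence $\mu\le\rho\le\sqrt k\,\mu$. Averaging the definition of $\chi_{h+1}(T)$ over $i$, we conclude that
$$\chi_{h+1}(T)=\sum_y\frac{\rho^2-\mu^2}{\mu}=\sum_y\frac{\rho+\mu}{\mu}\,(\rho-\mu)\le(\sqrt k+1)\sum_y(\rho-\mu)\le(\sqrt k+1)(\sqrt A-1).\qquad\square$$

### The recursion

Now let $T$ be the Galton–Watson tree, and put
$$x_h=\frac{\mathbb E\chi_h(T)}{k-1}\in[0,1],\qquad x_0=1 .$$
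By Cauchy–Schwarz, $\|\mu^i-\mu\|_{\rm TV}\le\frac12\sqrt{\chi_h(T)}$. The triangle inequality and Jensen's inequality then give
$$D_h^2\le(k-1)x_h.\tag{4}$$

Given the root degree $N$, the subtrees $T_v$ are independent copies of $T$. Therefore
$$\mathbb E[A\mid N]=\Big(1+\frac{x_h}{k-1}\Big)^N\le e^{Nx_h/(k-1)}=k^{Nx_h/K}.$$
Divide Lemma 2 by $k-1=(\sqrt k+1)(\sqrt k-1)$ and take expectations given $N$. Using $\mathbb E[\sqrt A\mid N]\le\mathbb E[A\mid N]^{1/2}$ and the trivial bound $\chi_{h+1}\le k-1$, we obtain
$$\boxed{\;x_{h+1}\le\mathbb E\,\psi\Big(\frac{Nx_h}{K}\Big),\qquad \psi(s)=\min\Big\{1,\ \frac{k^{s/2}-1}{\sqrt k-1}\Big\}.\;}\tag{5}$$

### Proof of Theorem 1(a)

The function $s\mapsto(k^{s/2}-1)/(\sqrt k-1)$ is convex, and it equals $s$ at $s=0$ and at $s=1$. So it is at most $s$ on $[0,1]$, and hence $\psi(s)\le s$ for all $s\ge0$. Now (5) gives $x_{h+1}\le(d/K)x_h$, and (4) finishes the proof. $\square$

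### Proof of Theorem 1(b)

For $k\ge4$, the inequalities $e^t-1\le te^t$ and $\sqrt k-1\ge\sqrt k/2$ give
$$\psi(s)\le s\,k^{(s-1)/2}\ln k .$$
Use this bound in (5) when $N\le(1-\varepsilon)K$, and use $\psi(s)\le s$ otherwise. Since $\mathbb E[N;N>(1-\varepsilon)K]\le1$, we get
$$x_{h+1}\le\lambda(x_h)\,x_h,\qquad\text{where}\quad\lambda(x)=k^{((1-\varepsilon)x-1)/2}\ln k+\frac1K .$$
The function $\lambda$ is increasing. For $k\ge k_0(\varepsilon)$,
$$\lambda(1)=k^{-\varepsilon/2}\ln k+\frac1K\le\frac12,\qquad \lambda(\tfrac12)=k^{-(1+\varepsilon)/4}\ln k+\frac1K\le k^{-1/4}.$$
Thus $x_1\le\frac12$, and by induction $x_{h+1}\le k^{-1/4}x_h$ for every $h\ge1$. So $x_h\le k^{-(h-1)/4}$ for all $h\ge0$. By (4), $D_h\le k^{(5-h)/8}\le k^{1-h/8}$. $\square$

## 3. Reconstruction: proof of Theorem 1(c)

Colour the tree down to depth $h$. Call every vertex at depth $h$ *frozen*. Call a vertex at smaller depth *frozen* if each of the $k-1$ colours other than its own appears on one of its frozen children. By induction from depth $h$ upwards, any proper colouring that agrees with ours at depth $h$ agrees with it at every frozen vertex.

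Let $f_h$ be the probability, over both the tree and the colouring, that the root is frozen. By symmetry, it does not depend on the root colour. If the root is frozen and has colour $1$, then the colouring of level $h$ has $\mu^2$-probability zero. Hence $D_h\ge f_h$.

Now colour down to depth $h+1$, and condition on the root's colour and degree $N$. Fix another colour. Each child, independently, has that colour and is frozen with probability $f_h/(k-1)$. If $N\ge n$, a union bound over colours shows that the root fails to be frozen with probability at most
$$(k-1)\Big(1-\frac{f_h}{k-1}\Big)^{N}\le ke^{-nf_h/k}.$$
Therefore
$$f_{h+1}\ge p\big(1-ke^{-nf_h/k}\big).$$
The hypothesis says that $ke^{-npr/k}\le1-r$. So $f_h\ge pr$ implies $f_{h+1}\ge pr$. Since $f_0=1$, we have $D_h\ge f_h\ge pr$ for all $h$. $\square$

## 4. Deduction of Theorems A and B

It remains to choose parameters. We use two elementary facts, valid for fixed $\alpha>0$ and all sufficiently large $t$:
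$$k\ge(1+\alpha)\frac t{\ln t}\quad\Longrightarrow\quad K\ge\Big(1+\frac\alpha2\Big)t\ \text{ and }\ k\ge\sqrt{2t};\tag{6}$$
$$k\le(1-\alpha)\frac t{\ln t}\ \text{ and }\ r=1-\frac1{\ln t}\quad\Longrightarrow\quad k\ln\frac k{1-r}\le(1-\alpha)t.\tag{7}$$
The first holds because $\ln k\ge(1-o(1))\ln t$. The second holds because $k/(1-r)=k\ln t\le t$. In the reconstruction statements we may assume $\alpha<1$, since they are otherwise vacuous.

### Proof of Theorem A

If $k\ge(1+\alpha)d/\ln d$, then $K>d$ by (6). Theorem 1(a) gives $D_h\to0$.

If $k\le(1-\alpha)d/\ln d$, take $n=(1-\alpha/2)d$ and $r=1-1/\ln d$. By concentration, $p=\mathbb P(N\ge n)\to1$ as $d\to\infty$. So $npr\ge(1-\alpha)d$ for large $d$. By (7) and Theorem 1(c), $D_h\ge pr>0$ for all $h$. $\square$

This proof uses only that $\mathbb P(N\le(1-\gamma)d)\to0$ for each $\gamma>0$. In particular, it works for every $c>0$ in the definition of well concentrated. By Chebyshev's inequality, it covers binomial and Poisson offspring.

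### Proof of Theorem B(i)

Define $\varepsilon$ by $1-\varepsilon=(1+\alpha/2)^{-1}$. By (6), $\Delta\le(1-\varepsilon)K$ and $k\ge\sqrt{2\Delta}$. So Theorem 1(b) applies for large $\Delta$ and gives
$$D_h\le k^{1-h/8}\le k\,(2\Delta)^{-h/16}.$$
This implies the claim, because $0.45\,\delta\le0.045<1/16$. $\square$

### Proof of Theorem B(ii)

Put
$$q=1-g>\tfrac14,\qquad n=\frac{(1-\alpha/2)\Delta}{q},\qquad p=\mathbb P(N\ge n),\qquad r=1-\frac1{\ln\Delta}.$$
Given $N$, let $B$ have law $\mathrm{Bin}(N,q)$. Condition (1) implies $\mathbb P(B\ge\Delta-\Delta^\delta)\ge q$.

For large $\Delta$ we have $\Delta-\Delta^\delta\ge(1-\alpha/4)\Delta$. Given any value of $N$ below $n$, the mean and variance of $B$ are at most $(1-\alpha/2)\Delta$. Chebyshev's inequality therefore gives
$$q\le\mathbb P(B\ge\Delta-\Delta^\delta)\le p+\frac{16}{\alpha^2\Delta}.$$
Since $q>\frac14$, for large $\Delta$ it follows that $p\ge qr$, and hence that
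$$npr\ge(1-\alpha/2)r^2\Delta\ge(1-\alpha)\Delta.$$
By (7), Theorem 1(c) and $k\le\Delta$,
$$D_h\ge pr\ge qr^2\ge\frac14\Big(1-\frac2{\ln\Delta}\Big)\ge\frac14\Big(1-\frac2{\ln k}\Big).\qquad\square$$

**Remark (why $\Delta_-$ must be large).** Part (ii) would be false if only $d$ were assumed large in terms of $\alpha$. To see this, fix a large $k$ and let $\Delta=\lceil k(\ln k+\ln\ln k+0.2)\rceil$. Then $k\ln\Delta<\Delta$, so $k=(1-\alpha)\Delta/\ln\Delta$ for some $\alpha>0$. By Sly's bound (2), the $\Delta$-ary tree has $D_h<0.01$ for some $h$. Now move a sufficiently small mass of the offspring law from $\Delta$ to a huge value. This makes $d$ arbitrarily large while keeping $\Delta_-=\Delta$ (with $g=0$) and $D_h<0.02$. This remark is not used in any proof above.
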